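\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,enumitem,tcolorbox,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\polylog}{polylog}

\title{Fully Dynamic Maximum Independent Sets of Fat Objects:\\
The Trade-off Between Approximation and Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, N\"ollenburg, T\'oth, and Wulms maintain a constant-factor approximate maximum independent set of unweighted disks in the plane in polylogarithmic update time. It has been open whether this is possible for weighted disks, for balls in higher dimensions, or for general fat objects. The best known result, due to Bhore and Chan, is ratio $O(1/\delta)$ with update time $O(n^\delta)$.

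We give a deterministic algorithm for weighted fat objects of constant description complexity in any fixed dimension. It has ratio $O(\log(1/\delta))$ with amortized update time $O(n^\delta)$, and ratio $O(\log\log n)$ with polylogarithmic amortized update time.

We then prove that the whole trade-off is optimal, assuming that planar point--line incidence queries need polynomial time when the space is almost linear, even for non-uniform data structures. The lower bound holds for weighted disks in the plane, for unweighted balls in $\R^4$, and for unweighted fat octagons, and it applies to randomized algorithms that only estimate the optimum. Under this hypothesis, the best ratio attainable in polylogarithmic update time for each of these families is $\Theta(\log\log n)$. For fat convex polygons with many vertices, given as read-only arrays, we prove an unconditional lower bound of $\Omega(\log n/\log\log n)$.
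\end{abstract}

\section{Introduction}

The maximum independent set (\textsc{MIS}) problem asks for a largest set of pairwise nonadjacent vertices in a graph, or for a heaviest such set when the vertices have weights. On general graphs with $n$ vertices, even an $n^{1-\eps}$-approximation is \textsf{NP}-hard to compute~\cite{Zuc07}. Useful guarantees therefore require structure, and geometry is one of its main sources.

\medskip\noindent\textbf{Geometric Independent Set.}
Here the input is a set of objects in $\R^d$, and a subset is independent if its members are pairwise disjoint. The problem is \textsf{NP}-hard for unit disks~\cite{CCJ90}. For fat objects, a greedy algorithm gives a constant ratio in the unweighted case~\cite{EKNS00}, and there are approximation schemes that also handle weights~\cite{Cha03,EJS05}. For axis-aligned rectangles, the first constant ratio is due to Mitchell~\cite{Mit21}, and Fan and Kang~\cite{FK26} recently obtained one in $O(n\log n)$ time.

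\medskip\noindent\textbf{Dynamic Geometric Independent Set.}
In the fully dynamic problem, objects are inserted and deleted, and we want both a small approximation ratio and a small update time. A lower bound of Marx~\cite{Mar07} rules out fast approximation schemes in the plane under the Exponential Time Hypothesis, so the goal has been a constant ratio. Henzinger et al.~\cite{HNW20} reached it for weighted hypercubes, with update time polylogarithmic in $n$ and in the ranges of the coordinates and weights. Bhore et al.~\cite{BCIK20} gave bounds for unweighted hypercubes that depend on $n$ alone. Cardinal et al.~\cite{CIK21} obtained sublinear worst-case update time for unweighted fat objects.

Bhore, N\"ollenburg, T\'oth, and Wulms~\cite{BNTW} achieved a constant ratio in polylogarithmic update time for unweighted disks, and Bhore and Chan~\cite{BC25a} found a simpler and faster solution. The algorithm of~\cite{BNTW} relies on planar farthest neighbor queries, which its authors identify as the obstacle to handling balls in higher dimensions and arbitrary fat objects. Bhore and Chan~\cite{BC25b} avoid such queries and handle weighted fat objects in any fixed dimension, but they need update time $O(n^\delta)$ for ratio $O(1/\delta)$. This leaves the following question.

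\begin{tcolorbox}
\begin{question}\label{q}
Can a constant-factor approximate maximum independent set be maintained in polylogarithmic update time for weighted disks, for balls, or for fat objects in general? If not, what is the best ratio for a given update time?
\end{question}
\end{tcolorbox}

\subsection*{Our Contributions}

We answer Question~\ref{q} with upper and lower bounds that match under a hypothesis on planar range searching; see Table~\ref{table}. Logarithms are binary. For $2\le T\le n$, let
\[
\Lambda(n,T)=1+\log\frac{\log n}{\log T}.
\]
Thus $\Lambda=1+\log(1/\delta)$ for $T=n^\delta$, and $\Lambda=\Theta(\log\log n)$ for $T=\polylog n$. Multiplying $T$ by $\polylog n$ changes $\Lambda$ by at most a constant factor.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Objects & Approximation ratio & Update time & Reference\\
\midrule
Unweighted disks & $O(1)$ & $\polylog n$ & \cite{BNTW,BC25a}\\
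Weighted fat objects in $\R^d$ & $O(1/\delta)$ & $O(n^\delta)$ & \cite{BC25b}\\
\midrule
Weighted fat objects in $\R^d$ & $O(\log(1/\delta))$ & $O(n^\delta)$ & Theorem~\ref{thm:upper}\\
 & $O(\log\log n)$ & $\polylog n$ & Theorem~\ref{thm:upper}\\
\midrule
Weighted disks, balls in $\R^4$, & $\Omega(\log(1/\delta))$, conditional & $O(n^\delta)$ & Theorem~\ref{thm:lower}\\
\quad or fat octagons & $\Omega(\log\log n)$, conditional & $\polylog n$ & Theorem~\ref{thm:lower}\\
\midrule
Fat convex polygons in arrays & $\Omega(\log n/\log\log n)$ & $\polylog n$ & Theorem~\ref{thm:convex}\\
\bottomrule
\end{tabular}
\caption{\small Previous and new bounds. Update times are amortized. Except in the last row, objects have constant description complexity.}
\label{table}
\end{table}

\begin{theorem}\label{thm:upper}
Fix a fat family of constant description complexity in $\R^d$, and let $2\le T\le n$. For a fully dynamic set of at most $n$ weighted objects from the family, there is a deterministic data structure with amortized update time $T\polylog n$ that maintains an $O(\Lambda(n,T))$-approximation of the maximum weight of an independent set. On request, it reports an independent set $I$ attaining this ratio in $|I|\polylog n$ time. For unweighted objects, such a set can be maintained explicitly.
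\end{theorem}

With weights, explicit maintenance is impossible, since inserting one very heavy object can force the whole solution to change.

Our main lower bound uses the online version of Hopcroft's problem: store $m$ lines in the plane so as to decide whether a query point lies on one of them. Hypothesis~\ref{hyp} in Section~\ref{sec:pre} says that, for \emph{some} $\gamma>0$, space $m^{1+\gamma}$ and query time $m^\gamma$ do not suffice, even with a large lookup table that does not depend on the lines.

\begin{theorem}\label{thm:lower}
Assume Hypothesis~\ref{hyp}, and let $2\le T\le n$. Every randomized algorithm that estimates the optimum with expected amortized update time $T$ has ratio $\Omega(\Lambda(n,T))$ for each of the following families:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item weighted disks in the plane;
\item unweighted balls in $\R^d$, for any fixed $d\ge4$;
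\item unweighted fat (nonconvex) octagons in the plane.
\end{enumerate}
\end{theorem}

Under the hypothesis, then, the theorem of~\cite{BNTW} extends neither to weights, nor to all fixed dimensions, nor to all fat shapes. For objects of larger complexity we need no hypothesis, and the bound is stronger.

\begin{theorem}\label{thm:convex}
Let $2\le T\le n$. Consider unweighted fat convex polygons with $n^3$ vertices each, where an insertion supplies a pointer to a read-only array of the vertices in cyclic order. Every randomized algorithm that estimates the optimum with expected amortized update time $T$ has ratio $\Omega(\log n/\log(T\log n))$.
\end{theorem}

In this representation, intersection tests and point containment tests take logarithmic time. Hence Theorem~\ref{thm:upper} cannot be derived from fatness and such primitives alone.

The proofs rest on the following ideas.
\begin{enumerate}
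\item As in~\cite{BC25b}, we start from a balanced decomposition of a shifted quadtree. Treating its levels separately would cost a factor equal to their number. We instead represent each object by a subtree, so that a single dynamic program over all levels loses only a constant factor (Section~\ref{sec:static}).
\item At a node that stores $A$ objects, this program can be evaluated approximately by range searching in about $A^{1-\sigma}$ time, for a constant $\sigma>0$. Deletions only decrease its values, so they rarely force a new evaluation. Insertions are cheap if they arrive in batches of size $A^{1-\sigma}$ (Section~\ref{sec:layer}). Buffers of doubly exponentially growing capacities create such batches, and $O(\Lambda)$ capacities suffice (Section~\ref{sec:full}).
\item For the lower bounds, we nest $k$ search problems at $k$ geometric scales. The optimum changes by a factor of at least $k/2$ between the case where all searches succeed and the case where all fail (Section~\ref{sec:nest}). Posing a new query at one scale requires moving all smaller scales, so their sizes must decrease polynomially. This allows $k=\Theta(\Lambda)$.
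\item An approximation algorithm need not solve any particular one of the $k$ search problems. We use the minimax theorem to obtain a hard distribution for each scale, and a hybrid argument to show that the algorithm must break one of them (Section~\ref{sec:cond}).
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\paragraph{Fat Objects.}
We follow Chan~\cite{Cha03}. All cubes are axis-aligned, and an object has \emph{size} $r$ if the smallest cube containing it has side $r$. A family is \emph{fat} if, for every $r$ and every cube of side $r$, the members of size at least $r$ that meet the cube can be pierced by $O(1)$ points. In particular, at most $O(1)$ of these members are pairwise disjoint. We write $w(o)>0$ for the weight of an object $o$, and $\OPT$ for the maximum weight of an independent set.

\paragraph{Model.}
We use a word RAM in which every input number is a rational that fits in $O(1)$ words. The bounds in Theorem~\ref{thm:upper} do not depend on the word size. Quadtree operations on coordinates take constant time in this model; see~\cite{BCHR26} for the difficulties they cause on a real RAM. Each object $o$ comes with a \emph{reference point} in $o$ and with an enclosing cube whose side is within a constant factor of its size. The notation $\Ot$ hides factors polylogarithmic in $n$.

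The lower bounds use words of $\Theta(\log^3n)$ bits. They hold for every \emph{$(\alpha,T)$-estimator}, by which we mean a randomized algorithm with two properties on each fixed sequence of at most $n$ updates that starts from the empty set. First, its expected total time is at most $nT$. Second, after each update it holds a number $E$ that satisfies $\OPT/\alpha\le E\le\OPT$ with probability at least $2/3$. Independent sets in our hard instances have $O(\log n)$ members, so algorithms with output-sensitive reporting are covered as well. Throughout, $n$ is sufficiently large.

\paragraph{Range Searching Tools.}
A family has \emph{constant description complexity} if its members are defined by a fixed Boolean combination of polynomial inequalities with $O(1)$ parameters. By quantifier elimination and linearization (see~\cite{AM94}), each object $o$ can then be mapped to a point $\hat o\in\R^D$, with $D=O(1)$, such that the following holds. For any difference of two cubes, whether $o$ meets it is determined by the position of $\hat o$ relative to $O(1)$ hyperplanes, which are computable from the cubes in constant time.

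A \emph{cut} of a rooted tree is a set of nodes that meets every root-to-leaf path exactly once.

\begin{lemma}[Partition trees~\cite{Mat92}]\label{lem:partition}
For every $D$ there is $\sigma\in(0,1)$ with the following property. Any $A$ points in $\R^D$ can be stored, deterministically in $O(A\log A)$ time, at the leaves of a tree of constant degree and height $O(\log A)$. Given a hyperplane, a search from the root finds in $O(A^{1-\sigma})$ time a cut such that the points under each node of the cut lie all above, all on, or all below the hyperplane.
\end{lemma}

Given several hyperplanes, the lowest nodes among their cuts form a cut that serves all of them. The next lemma is the standard derandomized construction of $\eps$-approximations; see~\cite{Mat95}.

\begin{lemma}\label{lem:approx}
Suppose we are given $s$ elements with nonnegative weights of sum $W$, a list of $s^{O(1)}$ subsets, and $\xi>0$. In time polynomial in $s$ and $1/\xi$, one can deterministically compute new nonnegative weights of sum $W$, supported on $O(\xi^{-2}\log(2s))$ of the elements, that change the weight of each listed subset by at most $\xi W$.
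\end{lemma}

\paragraph{Incidence Queries.}
For a given $m$, let $U=2^{\lceil\log^3m\rceil}$. We consider lines $y=ax+b$ and query points $(x,y)$, where $a,b,x,y$ are integers in $[-U,U]$. An \emph{incidence structure for $m$} consists of a \emph{table}, which depends only on $m$ and contains the query program, and an \emph{encoding} of every list $L$ of $m$ lines. The program runs on a RAM with $O(\log U)$-bit words. Given a point $p$ and access to the table and to the encoding of $L$, it decides whether $p$ lies on a line of $L$. Preprocessing time is unrestricted.

\begin{hypothesis}\label{hyp}
There is a constant $\gamma\in(0,1)$ such that, for all sufficiently large $m$, no incidence structure for $m$ has a table of at most $m^{\log m}$ words, encodings of at most $m^{1+\gamma}$ words, and query time at most $m^\gamma$.
\end{hypothesis}

Tables are free in the cell-probe model, so the hypothesis follows from the corresponding cell-probe statement. With space $S$ and query time $Q$, the classical structures achieve $SQ^2=m^2\polylog m$~\cite{Mat93}, which corresponds to $\gamma=1/3$. Erickson~\cite{Eri00} proved $SQ^2=\Omega((m/\log m)^{5/3})$ for planar incidence queries in the partition graph model. The next lemma, which is not needed later, shows that refuting the hypothesis would improve the classical trade-off for ordinary data structures, in which all memory is counted.

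\begin{lemma}\label{lem:ordinary}
If Hypothesis~\ref{hyp} fails, then for infinitely many $N$, incidence queries on $N$ lines with $O(\log N)$-bit coordinates can be answered with space $S$ and query time $Q$, where $SQ^2\le N^2/2^{\Omega(\sqrt{\log N})}$.
\end{lemma}
\begin{proof}
Take a large $m$ that violates the hypothesis for $\gamma=1/4$, and let $N=\lfloor m^{\log m}\rfloor$. Dualize the lines to points. For $2\le s<t$, any $t$ points in the plane can be partitioned into classes of size in $[s,2s)$ such that every line meets, without containing, $O(\sqrt{t/s})$ of their convex hulls~\cite{Mat92}. Apply this recursively with $s=\lceil\sqrt{tm}\rceil$ while $t>16m$, and store the hulls. The recursion has depth $O(\log\log N)$. Store each final class in at most $16$ encodings, and store the table once. Then $S=Nm^{1/4}\polylog N$.

A query line skips a class if it misses the hull, answers yes if it contains the hull, and recurses otherwise. At a class of size $t$ it tests $O(\sqrt{t/m})$ hulls and enters $O((t/m)^{1/4})$ classes of size $O(\sqrt{tm})$. Each level of the recursion loses a constant factor, so $Q=\sqrt{N/m}\cdot m^{1/4}\polylog N$. Hence $SQ^2=N^2m^{-1/4}\polylog N$.
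\end{proof}

\section{Weighted Fat Objects in Fixed Dimension}\label{sec:upper}

We prove Theorem~\ref{thm:upper}, beginning with three standard reductions.

First, we rebuild everything after every $n$ updates. After changing $n$ by a constant factor, we may assume that $n$ is a power of two and that at most $n$ insertions occur.

Second, we group the objects by the interval $[n^j,n^{j+1})$ that contains their weight. If $j$ is the highest nonempty group, then all groups below $j-1$ together weigh less than the heaviest object. So one group has optimum at least $\OPT/3$.

Third, scale all objects into $[0,1)^d$. A \emph{box} is a half-open dyadic cube in $[0,2)^d$ or a single point; any two boxes are nested or disjoint. An object is \emph{aligned} if it lies in a box whose side is at most a constant times its size. There are $O(d)$ fixed translations such that every object is aligned after one of them~\cite{Cha98,Cha03}, and we subdivide each group accordingly.

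We handle each resulting group separately and keep the estimates of the groups in a heap. This loses a constant factor. From now on, all objects are aligned and all weights lie in $[1,n]$.

\subsection{A Static Hierarchical Structure}\label{sec:static}

\paragraph{The Tree.}
We use a variant of the balanced box decomposition of Arya et al.~\cite{AMNSW98}. A \emph{cell} is a set $B_1\setminus B_0$, where $B_1$ is a box and $B_0$ is empty or a smaller box inside $B_1$. Each node of our tree $\mathcal T$ has a cell, which is partitioned by the cells of its children. The root has cell $[0,2)^d$. The tree is built on the multiset of reference points of all objects inserted so far, including deleted ones.

A node is a leaf if its cell is a single point or contains at most one reference point. Otherwise, let its cell $B_1\setminus B_0$ contain $s\ge2$ reference points. Let $B$ be the smallest box containing more than $s/2$ of them, and let $B^*$ be the smallest box containing $B\cup B_0$. Cut the cell along $B$, $B^*$, and their quadtree children (a single point has no children). Either $B^*=B$, or $B$ and $B_0$ lie in different children of $B^*$. In both cases we obtain $O(1)$ cells, each of which is a single point or contains at most $s/2$ reference points. These are the children of the node. Using a compressed quadtree to find $B$, we can build a subtree on $s$ points in $\Ot(s)$ time.

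We fix $h=O(\log n)$ such that $\mathcal T$ has at most $h$ levels at all times (see Section~\ref{sec:full}). Let $t(v)=h-\mathrm{depth}(v)\in[1,h]$.

\paragraph{Shadows.}
The \emph{home} of an object $o$ is the deepest node whose cell contains $o$. Its \emph{shadow} $Z(o)$ is the set of nodes in the subtree of its home whose cells meet $o$. This is a connected subtree, which we never store. A set of objects is \emph{separated} if their shadows are pairwise disjoint.

\begin{lemma}\label{lem:shadow}
Every separated set is independent, and every independent set is a union of $O(1)$ separated sets.
\end{lemma}
\begin{proof}
If two objects share a point, then the leaf containing that point is in both shadows. This proves the first claim.

Let $I$ be independent. For any box $B$, only $O(1)$ objects of $I$ meet $B$ without being contained in it. This is clear if $B$ is a point. Otherwise, every box containing such an object strictly contains $B$. By alignment, the size of the object is at least a constant fraction of the side of $B$. We cover $B$ by $O(1)$ cubes of that smaller side and apply fatness.

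Now fix a node $u$, and let $o\in I$ satisfy $u\in Z(o)$. If $u$ is a leaf whose cell contains $o$, then $o$ contains the only location of a reference point in this cell, so there is at most one such $o$. In every other case, $o$ meets the cell of $u$ or of a child of $u$ without being contained in it. The same then holds for one of the two boxes defining that cell. Hence $u$ lies in at most $\kappa=O(1)$ shadows of objects of $I$.

Color $I$ greedily by increasing depth of the homes, giving different colors to objects whose shadows intersect. An earlier shadow that meets $Z(o)$ contains the home of $o$, so $\kappa$ colors suffice.
\end{proof}

\paragraph{The Dynamic Program.}
Finding a heaviest separated set is an instance of the weighted independent set problem in chordal graphs~\cite{Fra76}. We use the following recurrence. Let $\opt(v)$ be the maximum weight of a separated set of objects with homes in the subtree of $v$. Say that $o$ \emph{frees} a node $u$ if $o$ meets the cell of the parent of $u$ and misses the cell of $u$. Write $u\prec v$ if $u$ is a proper descendant of $v$. Then
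\begin{equation}\label{eq:dp}
\opt(v)=\max\Bigl\{\sum_{u\text{ child of }v}\opt(u),\ \max_{o\text{ with home }v}\Bigl(w(o)+\sum_{u\prec v,\ o\text{ frees }u}\opt(u)\Bigr)\Bigr\}.
\end{equation}
Indeed, a separated set contains at most one object $o$ with home $v$. The subtrees of the nodes $u\prec v$ freed by $o$ are disjoint, and they contain exactly the descendants of $v$ outside $Z(o)$.

\subsection{Deletions and Batched Insertions}\label{sec:layer}

We describe a structure, called a \emph{layer}, that approximates \eqref{eq:dp} on a fixed tree $\mathcal T$. Each node has a \emph{bucket} of entries, which are objects with that home. An entry is \emph{live} until it is deleted and \emph{dead} afterwards, and $\opt(v)$ refers to the live entries of the layer. The operations are the deletion of one object and the insertion of a batch of entries, possibly including dead ones, into one bucket. Let $A$ be an upper bound on the size of a bucket, and set
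\[
\eps=\frac1{8h},\qquad \theta=\frac{\eps}{6h^2}.
\]
Each node stores an estimate $F(v)$ of $\opt(v)$, initially zero, and the sum $M(v)=\sum_{u\prec v}F(u)$. For an object $o$, define
\[
\Phi_v(o)=\sum_{u\prec v,\ o\text{ frees }u}F(u).
\]

\paragraph{Sketches.}
The \emph{sketch} of $v$ is a weighted set of $\Ot(1)$ proper descendants of $v$, of total weight $M(v)$. Let $\widetilde\Phi_v(o)$ be the weight of its members that $o$ frees. We maintain
\begin{equation}\label{eq:sketch}
|\widetilde\Phi_v(o)-\Phi_v(o)|\le\theta M(v)\qquad\text{for every object $o$ of the family.}
\end{equation}
We use the merge-and-reduce technique~\cite{Mat95}. Take the union of the sketches of the children of $v$, add each child $u$ with weight $F(u)$, and discard elements of weight zero. The remaining $s=\Ot(1)$ nodes define $O(s)$ hyperplanes in $\R^D$. The faces of their arrangement give a list of $s^{O(1)}$ subsets that includes the subset freed by any object. Apply Lemma~\ref{lem:approx} with $\xi=\theta/h$. This takes $\Ot(1)$ time, and by induction the error at $v$ is at most $t(v)\theta M(v)/h$.

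\paragraph{Refreshing a Node.}
We store the points $\hat o$ of a bucket in $O(\log n)$ partition trees, using the logarithmic method~\cite{BS80}. This costs $\Ot(1)$ amortized time per entry. Every node of a partition tree records the heaviest live entry under it.

To \emph{refresh} $v$, apply Lemma~\ref{lem:partition} to the hyperplanes of the current sketch of $v$. This splits the bucket into $\Ot(A^{1-\sigma})$ \emph{parts}, each consisting of the entries under one node of a partition tree, such that $\widetilde\Phi_v$ is constant on each part. Let $\Phi^\circ_v$ and $M^\circ(v)$ denote $\widetilde\Phi_v$ and $M(v)$ as of the latest refresh (initially zero). We put the parts in a heap, where the key of a part is the maximum of $w(o)+\Phi_v^\circ(o)$ over its live entries. A refresh takes $\Ot(A^{1-\sigma})$ time. A later deletion changes one path of one partition tree and one key. Thus we can always evaluate
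\[
R(v)=\max\Bigl\{\sum_{u\text{ child of }v}F(u),\ \max_{o\text{ live at }v}\bigl(w(o)+\Phi^\circ_v(o)\bigr)\Bigr\}
\]
in $\Ot(1)$ time.

\paragraph{Updates.}
After changing a bucket, we visit its node and all its ancestors, from the bottom up. At each such node $v$ we recompute $M(v)$ and the sketch, and then do the following.
\begin{itemize}[noitemsep]
\item After a batch insertion, refresh $v$ and set $F(v):=R(v)$.
\item After a deletion, refresh $v$ if $M^\circ(v)>(1+\theta)M(v)$. Whether or not $v$ was refreshed, set $F(v):=\min\{F(v),R(v)\}$.
\end{itemize}
Note that $F(v)\le R(v)$ after every operation, and that deletions never increase an estimate.

\begin{lemma}\label{lem:invariant}
After every operation, every node $v$ and every live entry $o$ at $v$ satisfy
\begin{align}
|\Phi_v^\circ(o)-\Phi_v(o)|&\le\eps\,\opt(v),\label{eq:stale}\\
|F(v)-\opt(v)|&\le t(v)\,\eps\,\opt(v).\label{eq:acc}
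\end{align}
In particular, $\opt(v)/2\le F(v)\le2\,\opt(v)$ and $M(v)\le2h\,\opt(v)$.
\end{lemma}
\begin{proof}
Only visited nodes are affected. Consider one of them, $v$, and assume that the claims already hold for its proper descendants. The values $\opt(u)$ of the descendants at any one depth sum to at most $\opt(v)$, so $M(v)\le2h\,\opt(v)$.

No insertion has occurred in the subtree of $v$ since its latest refresh. Hence no estimate below $v$ has increased since then, and $\Phi_v(o)$ has changed by at most $M^\circ(v)-M(v)\le\theta M(v)$. Together with \eqref{eq:sketch}, this gives
\[
|\Phi_v^\circ(o)-\Phi_v(o)|\le\theta M^\circ(v)+\theta M(v)\le3\theta M(v)\le\eps\,\opt(v).
\]
Replacing every $\opt(u)$ by $F(u)$ on the right side of \eqref{eq:dp} changes its value by at most $(t(v)-1)\eps\,\opt(v)$. With \eqref{eq:stale}, we obtain $|R(v)-\opt(v)|\le t(v)\eps\,\opt(v)$. This proves \eqref{eq:acc} if $F(v)=R(v)$. Otherwise, the operation is a deletion and $F(v)<R(v)$ is unchanged. Then the upper bound follows from that on $R(v)$, and the lower bound persists because $\opt(v)$ has not increased.
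\end{proof}

\begin{lemma}\label{lem:time}
In a layer, a batch of $b$ entries is inserted in $\Ot(b+A^{1-\sigma})$ amortized time, and an object is deleted in $\Ot(1)$ amortized time.
\end{lemma}
\begin{proof}
Only the refreshes caused by deletions remain to be counted. By Lemma~\ref{lem:invariant}, $M(v)$ is zero or lies in $[1/2,2hn^2]$. It is zero until the first insertion into the subtree of $v$. From one such insertion to the next, it does not increase, and every refresh of $v$ requires it to drop by a factor of $1+\theta$. So there are $O(\theta^{-1}\log n)=\Ot(1)$ refreshes of $v$ in this period. Charge them to the insertion that starts the period. Each batch is charged by at most $h$ nodes.
\end{proof}

\paragraph{Reporting.}
The shadow of a chosen object can be much larger than the solution, so we use the sketches to skip most of it.

\begin{lemma}\label{lem:report}
If $F(v)>0$, then a separated set $I$ of weight at least $F(v)/2$, with homes in the subtree of $v$, can be reported in $\Ot(|I|)$ time.
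\end{lemma}
\begin{proof}
If $R(v)$ is attained by the sum over the children, recurse on the children with positive estimates. Otherwise, output an object $o$ that attains $R(v)$, and search $Z(o)$ from $v$ downwards. We \emph{abandon} a node $u\in Z(o)$ if
\[
\widetilde\Phi_u(o)\le(2t(u)-1)\,\theta M(u).
\]
If $u$ is not abandoned, we continue the search at its children in $Z(o)$, and we recursively report from each other child that has a positive estimate. The output is separated, as in \eqref{eq:dp}.

By \eqref{eq:sketch}, an abandoned node $u$ has $\Phi_u(o)\le2t(u)\theta M(u)$. The abandoned nodes have disjoint subtrees, so they account for at most $2h\theta M(v)\le\eps\,\opt(v)$ of $\Phi_v(o)$. By \eqref{eq:stale}, $w(o)$ plus the estimates of the nodes at which we recurse is at least
\[
R(v)-2\eps\,\opt(v)\ge(1-4\eps)F(v).
\]
By induction, the output has weight at least $(1-4t(v)\eps)F(v)\ge F(v)/2$. In particular, every recursive call outputs an object.

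A searched node $u$ that is not abandoned has $\Phi_u(o)>(2t(u)-2)\theta M(u)$. The abandoned nodes below $u$ account for at most $(2t(u)-2)\theta M(u)$ of this sum, so some recursive call occurs below $u$. Consequently, every node we inspect is on the path from $v$ to the home of an output object, or is a child of a node on such a path. There are $O(h|I|)$ such nodes, and each takes $\Ot(1)$ time.
\end{proof}

\subsection{Fully Dynamic Maintenance}\label{sec:full}

\paragraph{Creating Batches.}
Let $A_j=T^{(1+\sigma)^j}$, and let $J$ be the least index with $A_J>n^2$. Then $J=O(\Lambda(n,T))$. We keep layers $0,\dots,J$ on the same tree. A new object enters the bucket of its home in layer $0$, as a batch of size one. Whenever a bucket in layer $j$ has at least $A_j$ entries, live or dead, we delete its live entries from layer $j$ and empty it. All its entries then go, as one batch and with their previous status, to the bucket of the same node in layer $j+1$.

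We will create $O(nh)\le n^2$ entries in total, so layer $J$ never overflows. A bucket in layer $j$ has at most $1+A_0+\dots+A_j=\Ot(A_j)$ entries. For $j\ge1$, a batch entering layer $j$ has size
\[
b\ge A_{j-1}\ge A_{j-1}^{1-\sigma^2}=A_j^{1-\sigma},
\]
so it costs $\Ot(b)$ by Lemma~\ref{lem:time}. An insertion into layer $0$ costs $\Ot(T)$. Thus each entry costs $\Ot(T)$ over its lifetime.

\paragraph{Maintaining the Tree.}
Each node $v$ remembers the number $s_v$ of reference points that its cell contained when $v$ was built. Before inserting an object, we add its reference point and rebuild the subtree of the highest node $v$, if any, whose count now exceeds $3s_v/2$. At a node with current count $s\le3s_v/2$, every child that is not a single point has count at most $s_v/2+(s-s_v)\le2s/3$. So the height remains $O(\log n)$. A leaf whose cell is not a single point is rebuilt whenever it receives a point, so Lemma~\ref{lem:shadow} continues to apply.

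To rebuild a subtree, we first delete from the layers all live objects with homes in it. We then replace the subtree, giving the new nodes empty buckets, and reinsert these objects as new entries. At the moment of replacement, all estimates in both the old and the new subtree are zero. Hence the replacement changes none of the quantities $\opt$, $F$, $M$, $\Phi$ and no sketch outside the subtree, and it changes the home of no other object. Lemmas~\ref{lem:invariant}--\ref{lem:report} are therefore unaffected.

If the rebuilt cell contains $s$ reference points, then at most $s$ objects are reinserted, and at least $s/3$ of the points have arrived since the node was built. Each arrival is charged by at most $h$ nodes. So $O(nh)$ entries are created in total, and the amortized update time is $\Ot(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every current object is live in exactly one layer. By Lemma~\ref{lem:shadow}, some layer has $\opt(\text{root})=\Omega(\OPT/(J+1))$. Our estimate is the largest value of $F(\text{root})/2$ over all layers. It is $\Omega(\OPT/\Lambda(n,T))$ by Lemma~\ref{lem:invariant}, and Lemma~\ref{lem:report} reports an independent set of at least this weight.

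For explicit maintenance in the unweighted case, report a set $I$ and keep it for the next $\lfloor|I|/2\rfloor$ updates, removing members that are deleted. Report a new set at the following update. Meanwhile at least half of $I$ survives, and $\OPT$ grows by at most $|I|/2$, so the ratio changes by a constant factor. Reporting adds $\Ot(1)$ amortized time.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Nesting Search Problems}\label{sec:nest}

Consider a search problem with \emph{records} $\ell$, \emph{queries} $p$, and a relation ``$p$ matches $\ell$''. A query matches a list if it matches some record in it. A \emph{gadget with $g$ ports}, for $g\in\{1,2\}$, assigns to each record $\ell$ an object $O_\ell$ in the unit ball. It also assigns to each query $p$ a set of $g$ disjoint balls in the unit ball, called its \emph{ports}. We require the following.
\begin{enumerate}[label=(G\arabic*),noitemsep]
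\item Any two objects $O_\ell$ intersect.
\item If $p$ matches $\ell$, then $O_\ell$ is disjoint from all ports of $p$.
\item If $p$ does not match $\ell$, then $O_\ell$ contains a port of $p$.
\end{enumerate}

Given lists $L_1,\dots,L_k$ and queries $p_1,\dots,p_k$, we build a \emph{nested instance}. The only \emph{frame} of level $1$ is the unit ball. For each frame of level $i\le k$, take the homothety that maps the unit ball onto it. The images of the objects $O_\ell$, $\ell\in L_i$, are added to the instance with weight $g^{k-i}$, and the images of the ports of $p_i$ become frames of level $i+1$. Level $i$ has $g^{i-1}$ disjoint frames. For $g=1$ the instance is unweighted.

\begin{lemma}\label{lem:gap}
If $p_i$ matches $L_i$ for every $i$, then $\OPT\ge kg^{k-1}$. If $p_i$ matches $L_i$ for no $i$, then $\OPT\le2g^{k-1}$.
\end{lemma}
\begin{proof}
In the first case, take the object of a matched record in every frame. These objects are disjoint by (G2), and each level contributes weight $g^{k-1}$.

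In the second case, let $V_i$ be the optimum among the objects of levels $i,\dots,k$ in one frame of level $i$. Then $V_k=1$. By (G1), a solution uses at most one object of level $i$ in this frame. If it uses one, then by (G3) it uses nothing in one of the ports. Hence
\[
V_i\le\max\{gV_{i+1},\ g^{k-i}+(g-1)V_{i+1}\}.
\]
Since $g\le2$, induction gives $V_i\le2g^{k-i}$.
\end{proof}

\paragraph{The Update Sequence.}
Our sequence has one time scale for each geometric scale, in the spirit of the chronogram method~\cite{FS89}. Let $m_0$ be the largest power of two with $2kg^km_0\le n$, and let $m_0\ge m_1\ge\dots\ge m_{k+1}$ be powers of two. A \emph{call of level $i\le k$} receives $g^{i-1}$ frames and does the following.
\begin{enumerate}[noitemsep]
\item Choose a list $L$ of $m_i$ records, and insert its objects into every frame.
\item Perform $m_i/m_{i+1}$ \emph{rounds}. In each round, choose a query $p$ and make a call of level $i+1$ on the images of the ports of $p$.
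\item Delete the objects inserted in step~1.
\end{enumerate}
A call of level $k+1$ performs no update and is called a \emph{checkpoint}. The whole sequence consists of $m_0/m_1$ calls of level $1$. There are $m_0/m_i$ calls of level $i$, and therefore at most $2kg^km_0\le n$ updates. At every checkpoint, the current objects form a nested instance.

Run an $(\alpha,T)$-estimator on such a sequence, where the choices are random and independent of the estimator's random bits. Pick a checkpoint uniformly at random. Let $C_i$ be the call of level $i$ that contains it, and let $C_0$ be the whole sequence. Since $C_i$ is uniform among the calls of its level,
\begin{equation}\label{eq:time}
\Ex[\text{time spent in }C_i]\le nT\,\frac{m_i}{m_0}\le4kg^k\,T\,m_i\qquad(0\le i\le k+1).
\end{equation}
Let $X=1$ if the estimate at the checkpoint exceeds $2g^{k-1}$, and $X=0$ otherwise. Suppose that $\alpha<k/2$. For any fixed sequence and checkpoint, Lemma~\ref{lem:gap} gives
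\begin{equation}\label{eq:dist}
\Pr[X=1]\ge\tfrac23\ \text{ if all levels match},\qquad \Pr[X=1]\le\tfrac13\ \text{ if no level matches}.
\end{equation}
In both proofs below we contradict \eqref{eq:dist}, which shows $\alpha\ge k/2$. Since $\alpha\ge1$, we may assume $k\ge3$.

\subsection{Convex Polygons with Many Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\nu=n^3$. A record is a string $\ell\in\{0,1\}^\nu$, and a query is an index $j$, which matches $\ell$ if $\ell_j=1$. Let $e_1,\dots,e_\nu$ be the vertices of a regular polygon on the unit circle. The polygon $O_\ell$ has vertices $(1-\ell_j\nu^{-3})e_j$. It is convex, because each $e_j$ is at distance $\Theta(\nu^{-2})$ from the line through its neighbors. It contains the disk of radius $1/2$ about the origin, so these polygons and their homothets are fat. The point $(1-\nu^{-3}/2)e_j$ is outside $O_\ell$ exactly if $\ell_j=1$, and it is at distance $\Omega(\nu^{-3})$ from the boundary. A disk of radius $\nu^{-4}$ about this point serves as the single port. Round every coordinate separately to $O(\log n)$ bits. Then vertex $j$ depends only on $\ell_j$.

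Let $\rho$ be the least power of two with $\rho\ge1024\,T\log^3n$, let $k$ be maximal with $\rho^k\le\sqrt n$, and let $m_i=\rho^{k+1-i}$ for $i\ge1$. A call of level $i$ chooses its list as an $m_i\times\nu$ matrix in which each column independently has a single $1$, in a uniformly random row. Each round chooses a uniformly random column. At the random checkpoint, each level has exactly one matched record. Call the vertex that represents this match \emph{special}.

We claim that the estimator reads a special vertex before the checkpoint with probability less than $1/4$. Let $K=32k(k+1)T$. By \eqref{eq:time} and Markov's inequality, with probability at least $7/8$, each $C_i$ with $i\in\{0,2,3,\dots,k+1\}$ takes time at most $Km_i$. In this event, the special vertex of level $i$ can be read only in one of two ways.
\begin{itemize}
\item Some vertex of its column is read before $C_{i+1}$ starts, within the first $Km_0$ steps. The column is independent of the execution before $C_{i+1}$, so this has probability at most $Km_0/\nu=o(1/k)$.
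\item The column is unread when $C_{i+1}$ starts, and the special vertex is found within the next $Km_{i+1}$ steps. Its row is uniform, even when conditioned on all other choices and on the execution so far. So this has probability at most $Km_{i+1}/m_i=K/\rho\le1/(16k)$.
\end{itemize}
The total is at most $1/8+1/16+o(1)$, which proves the claim.

Now change the $k$ special entries from $1$ to $0$. The result is a valid sequence, still independent of the estimator's random bits, in which no level matches at the checkpoint. The execution up to the checkpoint is unchanged unless a special vertex is read. So $X=1$ with probability more than $2/3-1/4>1/3$, contradicting \eqref{eq:dist}. Hence $\alpha\ge\max\{1,k/2\}=\Omega(\log n/\log(T\log n))$.
\end{proof}

\subsection{Disks, Balls, and Octagons}\label{sec:cond}

Records are now lines, queries are points, and a match is an incidence. The coordinates are bounded by $U$, as in Section~\ref{sec:pre}.

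\begin{lemma}\label{lem:gadgets}
Point--line incidence has a gadget with two ports whose objects are disks. It has gadgets with one port whose objects are balls in $\R^4$, or fat octagons. Objects and ports have $O(\log U)$-bit coordinates and can be computed in $\polylog U$ time.
\end{lemma}
\begin{proof}
Consider a line $\ell$ with coefficients $a,b$ and a point $p=(x,y)$. The integer $z=y-ax-b$ is zero exactly if $p\in\ell$. Let $s=\sqrt{1+x^2}\in[1,2U]$, and let $u=(x,1)/s$.

In each case we construct objects in a bounded region that contain a common ball of constant radius. In place of ports we give points that satisfy (G2) and (G3) and are at distance $\Omega(U^{-5})$ from the boundaries of all objects. It then suffices to round to multiples of $U^{-10}$, take balls of radius $U^{-8}$ about the points, and scale by a constant.

\emph{Disks.} Let $O_\ell$ be the unit disk with center $c=U^{-4}(a,b)$, and let
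\[
P_\pm=\Bigl(\pm1+\frac{y\pm1/2}{U^4s}\Bigr)u.
\]
The component of $P_\pm-c$ along $u$ is $\pm\bigl(1+(1/2\pm z)/(U^4s)\bigr)$, where $|z|\le3U^2$. The orthogonal component has length at most $|c|\le2U^{-3}$. Therefore
\[
|P_\pm-c|=1+\frac{1/2\pm z}{U^4s}+O(U^{-6}).
\]
The middle term has absolute value at least $U^{-5}/4$. It is positive for both points if $z=0$, and negative for one of them otherwise. The two points are at distance about $2$ from each other.

\emph{Balls.} We linearize $z^2$, as in Erickson's reduction to halfspace emptiness in $\R^5$~\cite{Eri00}, and use the curvature of balls to save one dimension. Identify $\R^2$ with $\mathbb C$ and $\R^4$ with $\mathbb C^2$, and let $\langle\cdot,\cdot\rangle$ be the real inner product. Put $q=(a,b)/(2U)$, $r=y/(2Us)$, and $\zeta=1/(32U^4)$. With complex squares, define
\[
P=\frac{(ru,\,u^2)}{1+r^2},\qquad c=\Bigl(q,\,-\frac{q^2}4\Bigr),\qquad
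\psi(Y)=1-2\langle Y,c\rangle-\Bigl(1-\frac{|q|^2}2+\zeta\Bigr)|Y|^2.
\]
The point $P$ depends only on $p$, and $\psi$ depends only on $\ell$. Since $|q|^2\le1/2$ and $\psi(0)=1$, the set $O_\ell=\{Y:\psi(Y)\ge0\}$ is a ball of bounded radius that contains a fixed neighborhood of the origin. We have $|P|^2=1/(1+r^2)$ and, by the double-angle formula, $2\langle u,q\rangle^2=|q|^2+\langle u^2,q^2\rangle$. Thus
\[
(1+r^2)\,\psi(P)=r^2-2r\langle u,q\rangle+\frac{\langle u^2,q^2\rangle+|q|^2}2-\zeta
=(r-\langle u,q\rangle)^2-\zeta=\Bigl(\frac z{2Us}\Bigr)^2-\zeta.
\]
This equals $-\zeta$ if $z=0$ and is at least $\zeta$ otherwise. As $|r|\le1/2$ and $\psi$ has bounded gradient in the region considered, $P$ is at distance $\Omega(U^{-4})$ from the boundary of $O_\ell$.

\emph{Octagons.} Let $O_\ell$ be the square $[-3,3]^2$ minus the slit
\[
\Bigl\{(Y_1,Y_2):\ Y_1>-2,\ \Bigl|Y_2-\frac{aY_1}{4U}-\frac b{4U^2}\Bigr|<\frac1{8U^2}\Bigr\},
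\]
and let $P=(x/U,\,y/(4U^2))$. At $P$, the expression inside the absolute value equals $z/(4U^2)$. So $P$ is on the center line of the slit if $z=0$, and inside $O_\ell$ otherwise. In both cases it is at distance $\Omega(U^{-2})$ from the boundary. The octagon is the union of three convex pieces, to the left of, above, and below the slit, and each piece contains a unit square. Hence these octagons and their homothets form a fat family.
\end{proof}

\paragraph{Parameters.}
Let $\gamma$ be as in Hypothesis~\ref{hyp}, and let $\lambda=\lceil4/\gamma\rceil$. Let $\mu$ be the least power of two with $\mu\ge\max\{T,2^{2\sqrt{\log n}}\}$. Set
\[
k=\Bigl\lfloor\log_\lambda\frac{\log n}{2\log\mu}\Bigr\rfloor,\qquad m_i=\mu^{\lambda^{k+1-i}}\quad(1\le i\le k+1).
\]
Then $\mu\le m_i\le\sqrt n\le m_0$ and $k\le\log\log n$. Moreover,
\[
\frac{\log n}{\log\mu}=\Omega\Bigl(\min\Bigl\{\frac{\log n}{\log T},\sqrt{\log n}\Bigr\}\Bigr)=\Omega\Bigl(\sqrt{\frac{\log n}{\log T}}\Bigr),
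\]
so $\max\{1,k\}=\Omega(\Lambda(n,T))$. Level $i$ uses the coordinate bound $U$ that belongs to $m_i$. All coordinates in the update sequence therefore have $\sum_iO(\log^3m_i)=O(\log^3n)$ bits. We will use repeatedly that $\mu$ exceeds any fixed power of $\log n$.

\paragraph{Hard Distributions.}
A \emph{test of level $i$} is a Boolean function $\tau(L,p)$ of a list of $m_i$ lines and a point that can be computed in the same way as the answer of an incidence structure, with a table of $n^3$ words, encodings of $m_i\mu^2$ words, and query time $m_{i+1}\mu^2$. A test is not required to decide incidence. A \emph{triple} $(L,p^0,p^1)$ consists of such a list, a point $p^0$ on none of its lines, and a point $p^1$ on at least one. Every list belongs to some triple. The following argument is modeled on the minimax proof of the hard-core lemma~\cite{Imp95}.

\begin{lemma}\label{lem:hard}
Assume Hypothesis~\ref{hyp}, and let $\eta=1/(5k)$. For each $1\le i\le k$ there is a distribution $\mathcal D_i$ on triples such that every test $\tau$ of level $i$ satisfies
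$\Ex_{\mathcal D_i}[\tau(L,p^1)-\tau(L,p^0)]\le\eta$.
\end{lemma}
\begin{proof}
Suppose not, and write $m=m_i$. There are finitely many tests and triples. By the minimax theorem, there is a distribution on tests under which $\tau(L,p^1)-\tau(L,p^0)$ has expectation more than $\eta$ for every triple.

There are $U^{O(m)}$ triples. By Hoeffding's inequality and a union bound, some multiset of $O(\eta^{-2}m\log U)$ tests has average difference at least $\eta/2$ on every triple. Concatenate their tables. The result has at most $n^4\le m^{\log m}$ words, since $m\ge2^{2\sqrt{\log n}}$.

A fixed list $L$ belongs to only $U^{O(1)}$ triples. Sampling again, we find $O(\eta^{-2}\log U)$ tests in the multiset whose average difference is at least $\eta/4$ on all these triples. The sum of these tests is thus strictly larger at every point that matches $L$ than at every point that does not. Encode $L$ by the indices of these tests, its encodings for them, and a threshold that separates the two cases.

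This is an incidence structure for $m$ with encodings of at most $m\mu^3$ words and query time at most $m_{i+1}\mu^3$. Since $\mu^3\le m_{i+1}\mu^3\le m_{i+1}^4=m^{4/\lambda}\le m^\gamma$, it contradicts Hypothesis~\ref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For balls it suffices to take $d=4$, since adding zero coordinates to the centers preserves all intersections. Use the appropriate gadget from Lemma~\ref{lem:gadgets}, and suppose that there is an $(\alpha,T)$-estimator with $\alpha<k/2$.

A call of level $i$ draws its list $L$ from the marginal of $\mathcal D_i$. Each of its rounds independently draws $(p^0,p^1)$ from $\mathcal D_i$ conditioned on $L$, draws a fair bit $\beta$, and uses the query $p^\beta$. Let $\beta_1,\dots,\beta_k$ be the bits of the rounds that contain the random checkpoint. For $0\le j\le k$, let $H_j$ be the event that $\beta_1=\dots=\beta_j=1$ and $\beta_{j+1}=\dots=\beta_k=0$. Each $H_j$ has probability $2^{-k}$. By \eqref{eq:dist}, $\Ex[X\mid H_k]-\Ex[X\mid H_0]\ge1/3$. So there is a level $i$ with
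\[
\Ex[X\mid H_i]-\Ex[X\mid H_{i-1}]\ge\frac1{3k}.
\]

\emph{Limiting the running time.}
Divide the execution up to the checkpoint into three periods: before $C_i$, from the start of $C_i$ to the start of $C_{i+1}$, and from there to the checkpoint. Give them budgets of $Km_0$, $Km_i$, and $Km_{i+1}$ steps, where
\[
K=36k\cdot2^k\cdot4kg^kT=T\polylog n.
\]
Let $X'=X$ if all three budgets are met, and $X'=0$ otherwise. By \eqref{eq:time} and Markov's inequality, each budget is exceeded with probability at most $1/(36k)$, even when conditioned on $H_i$. Since $X'\le X$, we obtain
\begin{equation}\label{eq:adv}
\Ex[X'\mid H_i]-\Ex[X'\mid H_{i-1}]\ge\frac1{3k}-\frac1{12k}=\frac1{4k}>\eta.
\end{equation}

\emph{Fixing the other random choices.}
The events $H_i$ and $H_{i-1}$ differ only in $\beta_i$; fix the other $k-1$ bits accordingly. Let $L$ be the list of $C_i$, and let $(p^0,p^1)$ be the pair drawn in the round that makes the call $C_{i+1}$. Let $\omega$ consist of the following data:
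\begin{itemize}[noitemsep]
\item the position of the checkpoint and the random bits of the estimator;
\item all lists and queries chosen before $C_i$ or inside $C_{i+1}$;
\item for every possible value of $L$, an independent sample of all choices made during the earlier rounds of $C_i$, given that value.
\end{itemize}
The triple $(L,p^0,p^1)$ has distribution $\mathcal D_i$, and $\omega$ is independent of this triple and of $\beta_i$. Given $\omega$, the first period is fixed, the second depends only on $L$, and the third depends only on $L$ and the query $p=p^{\beta_i}$. Thus $X'=\tau_\omega(L,p)$ for a Boolean function $\tau_\omega$, which we set to zero on lists of probability zero. By \eqref{eq:adv}, we can fix $\omega$ so that
\[
\Ex_{\mathcal D_i}[\tau_\omega(L,p^1)-\tau_\omega(L,p^0)]>\eta.
\]
In particular, the first budget is met.

\emph{The function $\tau_\omega$ is a test.}
Its table holds the program of the estimator, its state at the start of $C_i$, and the random bits for its first $3Km_0$ steps. It also holds the frames of $C_i$, the position of the checkpoint, and the lists and queries chosen inside $C_{i+1}$. These take $nT\polylog n\le n^3$ words.

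The encoding of $L$ says whether the second budget is met. If it is, the encoding also holds the final contents of the registers and of the memory cells written during the second period, sorted by address. This takes $Km_i\polylog n\le m_i\mu^2$ words.

Given $p$, the query program returns zero if the second budget was exceeded. Otherwise, it computes the frames of $C_{i+1}$ from the ports of $p$, generates the updates of $C_{i+1}$ up to the checkpoint, and simulates the estimator on them for at most $Km_{i+1}$ steps. To read a memory cell, it consults its own writes first, then the encoding, and then the table. It obtains $X'$ in time $Km_{i+1}\polylog n\le m_{i+1}\mu^2$.

So $\tau_\omega$ is a test of level $i$, contradicting Lemma~\ref{lem:hard}. Hence $\alpha\ge\max\{1,k/2\}=\Omega(\Lambda(n,T))$.
\end{proof}

In a nested instance with one port, the piercing number is at least $k$ if all levels match. It is $1$ if no level matches, because every object then contains the last port. The same proofs therefore give Theorem~\ref{thm:lower}(b), (c) and Theorem~\ref{thm:convex} for the dynamic minimum piercing set problem.

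\section{Conclusions}

We have shown that weighted fat objects of constant description complexity admit ratio $O(\Lambda(n,T))$ with update time $T\polylog n$. Under Hypothesis~\ref{hyp}, this is optimal already for weighted disks and for unweighted balls in $\R^4$. The dependence on exact geometric searching observed in~\cite{BNTW} is therefore a property of the problem: for these families, a constant ratio in polylogarithmic update time would itself yield a new data structure for exact incidence queries. Our update bounds are amortized, and it would be interesting to obtain the same trade-off in the worst case.

\paragraph{Balls in Three Dimensions.}
For unweighted balls, only $d=3$ is left between the algorithm of~\cite{BNTW} and Theorem~\ref{thm:lower}. We do not know a one-port gadget for point--line incidence in $\R^3$. A natural substitute is the problem of deciding whether a query point lies in all of $m$ given balls in $\R^3$, and it is open whether this problem is as hard as incidence queries.

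\begin{thebibliography}{99}\small
\bibitem{AM94} P.~K. Agarwal and J.~Matou\v{s}ek. On range searching with semialgebraic sets. \emph{Discrete Comput. Geom.} 11, 1994.
\bibitem{AMNSW98} S.~Arya, D.~M. Mount, N.~S. Netanyahu, R.~Silverman, and A.~Y. Wu. An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. \emph{J. ACM} 45(6), 1998.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms} 1(4), 1980.
\bibitem{BCHR26} S.~de Berg, J.~Conradi, I.~van der Hoog, and E.~Rotenberg. Dynamic quadtrees and the Real-RAM. arXiv:2611.41285, 2026.
\bibitem{BCIK20} S.~Bhore, J.~Cardinal, J.~Iacono, and G.~Koumoutsos. Dynamic geometric independent set. arXiv:2007.08643, 2020.
\bibitem{BC25a} S.~Bhore and T.~M. Chan. Dynamic independent set of disks (and hypercubes) made easier. \emph{SOSA}, 2025.
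\bibitem{BC25b} S.~Bhore and T.~M. Chan. Fast static and dynamic approximation algorithms for geometric optimization problems: Piercing, independent set, vertex cover, and matching. \emph{SODA}, 2025. arXiv:2407.20659.
\bibitem{BNTW} S.~Bhore, M.~N\"ollenburg, C.~D. T\'oth, and J.~Wulms. Fully dynamic maximum independent sets of disks in polylogarithmic update time. \emph{SoCG}, 2024, and \emph{Discrete Comput. Geom.}, 2025. arXiv:2308.00979.
\bibitem{CIK21} J.~Cardinal, J.~Iacono, and G.~Koumoutsos. Worst-case efficient dynamic geometric independent set. \emph{ESA}, 2021.
\bibitem{Cha98} T.~M. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete Comput. Geom.} 20, 1998.
\bibitem{Cha03} T.~M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. \emph{J. Algorithms} 46(2), 2003.
\bibitem{CCJ90} B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson. Unit disk graphs. \emph{Discrete Math.} 86, 1990.
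\bibitem{EKNS00} A.~Efrat, M.~J. Katz, F.~Nielsen, and M.~Sharir. Dynamic data structures for fat objects and their applications. \emph{Comput. Geom.} 15(4), 2000.
\bibitem{Eri00} J.~Erickson. Space-time tradeoffs for emptiness queries. \emph{SIAM J. Comput.} 29(6), 2000.
\bibitem{EJS05} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM J. Comput.} 34(6), 2005.
\bibitem{FK26} C.~Fan and M.~Kang. A constant approximation in deterministic $O(n\log n)$ time for maximum independent set of rectangles. arXiv:2612.44760.
\bibitem{Fra76} A.~Frank. Some polynomial algorithms for certain graphs and hypergraphs. \emph{Proc. 5th British Combinatorial Conference}, 1976.
\bibitem{FS89} M.~L. Fredman and M.~E. Saks. The cell probe complexity of dynamic data structures. \emph{STOC}, 1989.
\bibitem{HNW20} M.~Henzinger, S.~Neumann, and A.~Wiese. Dynamic approximate maximum independent set of intervals, hypercubes and hyperrectangles. \emph{SoCG}, 2020.
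\bibitem{Imp95} R.~Impagliazzo. Hard-core distributions for somewhat hard problems. \emph{FOCS}, 1995.
\bibitem{Mar07} D.~Marx. On the optimality of planar and geometric approximation schemes. \emph{FOCS}, 2007.
\bibitem{Mat92} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8, 1992.
\bibitem{Mat93} J.~Matou\v{s}ek. Range searching with efficient hierarchical cuttings. \emph{Discrete Comput. Geom.} 10, 1993.
\bibitem{Mat95} J.~Matou\v{s}ek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. Syst. Sci.} 50(2), 1995.
\bibitem{Mit21} J.~S.~B. Mitchell. Approximating maximum independent set for rectangles in the plane. \emph{FOCS}, 2021.
\bibitem{Zuc07} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory Comput.} 3, 2007.
\end{thebibliography}
\end{document}
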